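\documentclass[a4paper,11pt]{article}
\usepackage{amsmath,amssymb,subcaption}
\usepackage[margin=2.5cm]{geometry}

\title{Closing the flat directions of lepton-flavour violation\\ in hadronic tau decays}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We show that existing tau data bound simultaneously all the flavour-diagonal light-quark operators of dimension 6 that mediate $\tau\to\ell+\text{hadrons}$ ($\ell=e,\mu$).
The most general previous analysis left eight of the fifteen Wilson coefficients per lepton and chirality unbounded.
We remove its four flat directions using an isospin inequality for the $K\bar K$ modes, the three-pion continuum in the $\tau\to\ell\omega$ search, and the tau lifetime.
The bounds allow for arbitrary phases and need neither flavour universality nor priors.
In the Standard Model Effective Field Theory they correspond to scales between 2 and 14\,TeV and imply a ceiling on $\ell$--$\tau$ conversion in nuclei.
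\end{abstract}

\section{Introduction}

Hadronic tau decays test charged-lepton-flavour violation (CLFV) in many channels, with limits near $10^{-8}$.
However, different operators can cancel in the amplitudes, so a model-independent bound requires all the Wilson coefficients (WCs) to vary together.

Husek, Mons\'alvez-Pozo and Portol\'es carried out such a fit in the Standard Model Effective Field Theory (SMEFT)~\cite{HMP}.
They reduced the problem to 15 parameters with flat priors by taking equal WCs for all quark flavours and for $e$ and $\mu$.
Flavour-specific operators were studied in Refs.~\cite{Celis,EIC}, and Fern\'andez-Mart\'inez, Marcano and Naredo-Tuero performed a global analysis with independent real couplings to $u$, $d$ and $s$~\cite{FMN}.
The latter is, to our knowledge, the most general result to date.
It bounds 7 of the 15 low-energy WCs of a given lepton and chirality.
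The other eight lie along four flat directions: the isovector scalar coupling, and three axial--pseudoscalar combinations that cancel in $\tau\to\ell\pi^0,\ell\eta,\ell\eta'$.

In this work we close all four with data that already exist.
For the scalar direction we combine $\tau\to\ell K^+K^-$ and $\tau\to\ell K_SK_S$ so that all other couplings drop out.
The relevance of kaon pairs is not our observation: they enter the fit of Ref.~\cite{HMP} (see also Ref.~\cite{FMN}).
For the isovector axial direction we note that the search for $\tau\to\ell\omega$ also counts non-resonant $\pi^+\pi^-\pi^0$ events.
For the two isoscalar axial directions we combine a QCD sum rule with the tau lifetime and the lattice hadronic width; inclusive limits on other exotic tau decays were considered in Ref.~\cite{BIS}.
We know of no earlier bound from tau decays on these three axial directions.

\section{Calculation}

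We use the low-energy basis of Ref.~\cite{FMN}, at the scale of 2\,GeV and with $m\equiv m_\tau$:
\begin{align}
\mathcal L=2\sqrt2G_F\Big\{\sum_{q=u,d,s}\Big[&(\bar\ell\gamma_\mu P_L\tau)\,\bar q\gamma^\mu(V_q+A_q\gamma_5)q
+(\bar\ell P_R\tau)\,\bar q(S_q+P_q\gamma_5)q\nonumber\\
&+T_q(\bar\ell\sigma_{\mu\nu}P_R\tau)\,\bar q\sigma^{\mu\nu}q\Big]
+mD\,(\bar\ell\sigma_{\mu\nu}P_R\tau)F^{\mu\nu}\Big\}+\text{h.c.}
\label{eq:L}
\end{align}
There is an independent copy with $P_L\leftrightarrow P_R$, so for $\ell=e,\mu$ we have 60 complex four-fermion WCs.
For each type of WC we write $X_{0,3}=(X_u\pm X_d)/\sqrt2$.
We neglect $m_\ell$, so that the two chiralities do not interfere, and we work in the isospin limit.
Strangeness-changing operators feed other final states and may take any value.
Gluonic operators, which have dimension 7, are not included.

Table~\ref{tab:in} lists the WCs that produce each $J^{PC}$, together with the experimental inputs.
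States of different $J^{PC}$ do not interfere in integrated rates, so each contribution obeys the limit separately.
As in earlier analyses, we apply the published limits irrespective of the decay distribution.

\begin{table}[tb]
\centering
\renewcommand{\arraystretch}{1.2}
\begin{tabular}{|c|c|c|c|c|c|}
\hline
$J^{PC}$ & WCs & Modes & $\ell=e$ & $\ell=\mu$ & Ref.\\
\hline\hline
$1^{--}$ & $V,T,D$ & $\rho,\ \omega,\ \phi$ & 2.2, 2.4, 2.0 & 1.7, 3.9, 2.3 & \cite{BelleV}\\
$0^{-+}$ & $A,P$ & $\pi^0,\ \eta,\ \eta'$ & 8.0, 9.2, 16 & 11, 4.7, 13 & \cite{expP}\\
$0^{++}$ & $S$ & $\pi^+\pi^-,\ K^+K^-,\ K_SK_S$ & 2.3, 3.4, 7.1 & 2.1, 4.4, 8.0 & \cite{expS}\\
$1^{++}$ & $A$ & cut-based $\omega$ search & 4.8 & 4.7 & \cite{Belle11}\\
\hline
\end{tabular}
\caption{\label{tab:in}Hadronic quantum numbers, the WCs that produce them, and the 90\,\% limits on the branching ratios in units of $10^{-8}$.}
\end{table}

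Consider a hadronic state of momentum $k$ and mass $\sqrt s$, and let $x=s/m^2$.
For spin 1, the WC-weighted (axial-)vector and tensor currents have matrix elements $g\sqrt s\,\epsilon^{*\mu}$ and $\pm it(\epsilon^{*\mu}k^\nu-\epsilon^{*\nu}k^\mu)$, which defines $g$ and $t$.
For spin 0, the Dirac equation reduces the amplitude to $2\sqrt2G_F\,m\,g\,\bar u_\ell P_Ru_\tau$, up to a phase.
Summing the squared helicity amplitudes gives the standard two-body rate
\begin{equation}
\mathcal B=N(1-x)^2\times
\begin{cases}|g|^2&(J=0),\\ |g+2\sqrt x\,t|^2+2\,|\sqrt x\,g+2t|^2&(J=1),\end{cases}
\label{eq:master}
\end{equation}
where $N=48\pi^2B_e/m^2=26.7\,\text{GeV}^{-2}$ and $B_e=\mathcal B(\tau\to e\nu\bar\nu)=0.178$.
The sign convention for $t$ plays no role below.
All our bounds follow from the triangle inequality and from the Cauchy--Schwarz inequality in the form
\begin{equation}
c^\dagger Mc\le\mathcal B,\quad M>0\qquad\Longrightarrow\qquad|c_i|^2\le\mathcal B\,(M^{-1})_{ii}\,.
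\label{eq:CS}
\end{equation}

\paragraph{Single mesons.}
We first recover the known constraints in the form that we need.
In the variables $(g,2t)$, the spin-1 form in Eq.~\eqref{eq:master} has diagonal entries $1+2x$ and $2+x$, and off-diagonal entry $3\sqrt x$.
Its determinant is $2(1-x)^2$.
With $g=f_VV_a$ and $t=f_V^TT_a$, where $a=3,0,s$ for $\rho,\omega,\phi$, we get
\begin{equation}
|f_VV_a|^2\le\frac{2+x}{2(1-x)^4}\frac{\mathcal B}{N}\,,\qquad
|2f_V^TT_a|^2\le\frac{1+2x}{2(1-x)^4}\frac{\mathcal B}{N}\,.
\label{eq:VT}
\end{equation}
We take $f_V=213,197,233$\,MeV and $f^T_V/f_V=0.69,0.69,0.75$~\cite{fV}.
The dipole only shifts $t$, by $eDQ_Vf_V/\sqrt x$ with $|Q_V|=1/\sqrt2,\,1/(3\sqrt2),\,1/3$.
Since $\mathcal B(\tau\to\ell\gamma)=384\pi^2B_e|D|^2<4.2\times10^{-8}$~\cite{expG}, this adds less than $6\times10^{-6}$ to the bounds on $T_a$, which we include.

For pseudoscalars, the axial Ward identity combines the WCs into
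\begin{equation}
W_a=A_a+b\,P_a\,,\qquad b=\frac{B_0}{m}=\frac{m_\pi^2}{(m_u+m_d)\,m}\simeq1.5\,.
\label{eq:W}
\end{equation}
We use a common $B_0$ and the mixing scheme of Ref.~\cite{FKS}, with $f_\pi=130$\,MeV, $f_0=1.07f_\pi$, $f_s=1.34f_\pi$ and $\varphi=39.3^\circ$.
Then $g_\pi=f_\pi W_3$, while $(g_\eta,g_{\eta'})$ is $(f_0W_0,f_sW_s)$ rotated by $\varphi$.
Writing $\bar g_P=\sqrt{\mathcal B_P/N}/(1-x_P)$, we obtain
\begin{equation}
f_\pi|W_3|\le\bar g_\pi\,,\quad
f_0|W_0|\le\bar g_\eta\cos\varphi+\bar g_{\eta'}\sin\varphi\,,\quad
f_s|W_s|\le\bar g_\eta\sin\varphi+\bar g_{\eta'}\cos\varphi\,.
\label{eq:Wb}
\end{equation}
The three directions $W_a=0$ are invisible here.
By parity and angular momentum, they are also invisible in every mode with one vector meson or two pseudoscalars.

\paragraph{Scalar couplings.}
Let $B_0F^a(s)$ be the form factor of the scalar current $a$ in a two-meson channel, and let $\sigma$ be the meson velocity in the rest frame of the pair.
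The density of states is $\sigma\,ds/(16\pi^2)$, so Eq.~\eqref{eq:master} becomes
\begin{equation}
\mathcal B_{0^{++}}=\Big\|\sum_aS_aF^a\Big\|^2,\qquad
\|F\|^2\equiv3B_eb^2\int dx\,(1-x)^2\sigma\,|F|^2 .
\label{eq:norm}
\end{equation}
The $K^+K^-$ and $K^0\bar K^0$ amplitudes are $(Z\pm S_3F_K^3)/\sqrt2$, where $Z(s)$ collects all the isoscalar contributions.
Their difference does not contain $Z$.
Moreover, an $S$-wave $K^0\bar K^0$ pair appears as $K_SK_S$ half of the time.
The triangle inequality thus gives
\begin{equation}
|S_3|\;\|F_K^3\|\le\frac1{\sqrt2}\Big[\sqrt{\mathcal B(\ell K^+K^-)}+\sqrt{2\,\mathcal B(\ell K_SK_S)}\Big],
\label{eq:S3}
\end{equation}
whatever the values of the other WCs.

To evaluate the norms we use unitarized chiral perturbation theory~\cite{OO}, in which $F^a=(1-UG)^{-1}F^a_{\rm tree}$.
The channels are $(\pi\pi,K\bar K)$ for $I=0$ and $(\pi\eta,K\bar K)$ for $I=1$.
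The tree-level form factors are $F^0_{\rm tree}=(\sqrt3,1)$, $F^s_{\rm tree}=(0,\sqrt2)$ and $F^3_{\rm tree}=(\sqrt{2/3},1)$, and
\begin{gather}
U_{I=0}=-\frac1{4F_\pi^2}\begin{pmatrix}4s-2m_\pi^2&\sqrt3\,s\\ \sqrt3\,s&3s\end{pmatrix},\qquad
U_{I=1}=-\frac1{36F_\pi^2}\begin{pmatrix}12m_\pi^2&\sqrt6\,y\\ \sqrt6\,y&9s\end{pmatrix},\nonumber\\
G_{ij}=\delta_{ij}\int_0^{q_{\max}}\frac{q^2dq}{4\pi^2}\,\frac{\omega_1+\omega_2}{\omega_1\omega_2\,[s-(\omega_1+\omega_2)^2+i0]}\,.
\label{eq:U}
\end{gather}
Here $y=9s-8m_K^2-m_\pi^2-3m_\eta^2$, and $\omega_{1,2}$ are the meson energies in channel $i$.
We take $F_\pi=93$\,MeV, $m_{\pi,K,\eta}=138,496,548$\,MeV and $q_{\max}=0.9$\,GeV, which places the $f_0(980)$ peak at 0.99\,GeV.
Table~\ref{tab:ff} lists sample values.

\begin{table}[tb]
\centering\footnotesize
\renewcommand{\arraystretch}{1.2}
\begin{tabular}{|c|cccccccccccc|}
\hline
$s$ & 0.092&0.139&0.217&0.327&0.468&0.640&0.760&0.820&0.880&0.923&0.956&0.977\\
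\hline
$|F^0_\pi|^2$&6.13&7.68&8.51&6.15&3.35&1.83&1.36&1.23&1.16&1.14&1.02&0.39\\
$|F^s_\pi|^2$&0.004&0.012&0.037&0.078&0.125&0.235&0.451&0.721&1.41&2.92&6.77&10.6\\
\hline
\end{tabular}\\[2mm]
\begin{tabular}{|c|cccc|}
\hline
$s$&1.004&1.068&1.195&1.434\\
$\sigma$&0.14&0.28&0.42&0.56\\
\hline
$|F^3_K|^2$&4.96&2.60&1.29&0.58\\
\hline
\end{tabular}
\caption{\label{tab:ff}Scalar form factors from Eq.~\eqref{eq:U}, with $s$ in GeV$^2$. Below the $K\bar K$ threshold, $F_\pi^0$ and $F_\pi^s$ have the same phase.}
\end{table}

The integrand of Eq.~\eqref{eq:norm} is non-negative, so truncating the integral only weakens the bounds.
We stop at the $K\bar K$ threshold for $\pi\pi$, and at $\sqrt s=1.2$\,GeV, the limit of validity of Eq.~\eqref{eq:U}, for $K\bar K$.
For $J_{ab}=\int dx\,(1-x)^2\sigma F^{a*}F^b$, Simpson's rule gives
\begin{equation}
J^K_{33}=0.030\,,\qquad
J^\pi=\begin{pmatrix}0.688&0.133\\0.133&0.107\end{pmatrix}\quad(a,b=0,s).
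\label{eq:J}
\end{equation}
Hence $\|F_K^3\|\ge0.19$.
Two thirds of the $\pi\pi$ pairs are charged, so $\mathcal B(\ell\pi^+\pi^-)\ge0.80\,S^\dagger J^\pi S$.
Equation~\eqref{eq:CS} then bounds $S_0$ and $S_s$ with their interference included.

\paragraph{Isovector axial coupling.}
Only the $A_a$ produce $1^{++}$ states, so no other operator can cancel them there.
Setting $t=0$ in Eq.~\eqref{eq:master} and summing over states, we have
\begin{equation}
\frac{d\mathcal B_{1^{++}}}{dx}=48\pi^2B_e\,w(x)\,A^\dagger\rho(s)A\,,\qquad w(x)=(1-x)^2(1+2x)\,,
\label{eq:ax}
\end{equation}
where $\rho_{ab}=\sum_nf_n^{a*}f_n^b\,\delta(s-s_n)$ is the spin-1 axial spectral function.

In Ref.~\cite{Belle11}, Belle identified the $\omega$ by the cut $0.757<M_{\pi^+\pi^-\pi^0}<0.808$\,GeV and found no event in the signal region for either lepton.
No sideband in $M_{\pi^+\pi^-\pi^0}$ was subtracted, so non-resonant events would have been counted.
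Let $\varepsilon$ be their detection efficiency relative to that of $\omega\to3\pi$ events.
Since $\mathcal B(\omega\to3\pi)=0.892$, the branching ratio into the window obeys
\begin{equation}
\mathcal B_{\rm win}<0.892\times4.8\times10^{-8}/\varepsilon\,.
\label{eq:win}
\end{equation}
The final-state particles and their invariant mass are the same, so we expect $\varepsilon\approx1$.
We assume only $\varepsilon\ge1/2$.

By isospin, the current for $\pi^+(p_1)\pi^-(p_2)\pi^0(p_3)$ is the one measured in $\tau^-\to\pi^0\pi^0\pi^-\nu$.
We use its standard parametrization~\cite{KS}, which in the hadronic rest frame reads
\begin{equation}
\vec j=\frac{2\sqrt2}{3F_\pi}\,h_{a_1}(s)\big[h_\rho(s_{13})(\vec p_1-\vec p_3)+h_\rho(s_{23})(\vec p_2-\vec p_3)\big],\qquad h_R(s)=\frac{m_R^2}{m_R^2-s}\,.
\end{equation}
Here $m_{a_1}=1.25$\,GeV, and the widths are dropped because both resonances are off shell.
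Setting $h_R=1$ gives the current $\vec j_0=-2\sqrt2\,\vec p_3/F_\pi$ fixed by chiral symmetry.

Let $\langle\cdot\rangle$ denote the integral over three-body phase space, which is symmetric under permutations of the pions.
The Cauchy--Schwarz inequality gives $\langle|\vec j|^2\rangle\ge K^2\langle|\vec j_0|^2\rangle$, where, after symmetrizing,
\begin{equation}
K\equiv\frac{\langle\vec j\cdot\vec j_0\rangle}{\langle|\vec j_0|^2\rangle}
=h_{a_1}(s)\frac{\langle h_\rho(s_{13})\,|\vec p_1-\vec p_3|^2\rangle}{\langle|\vec p_1-\vec p_3|^2\rangle}
\ge h_{a_1}(s)\,h_\rho\Big(\frac s3+m_\pi^2\Big).
\end{equation}
To see the last step, note that $|\vec p_1-\vec p_3|^2=2\sum_i\vec p_i^{\,2}-3\vec p_2^{\,2}$ and $s_{13}=s+m_\pi^2-2\sqrt sE_2$.
At each point of phase space, the three pion pairs are therefore ordered in the same way by both quantities.
By Chebyshev's sum inequality, the weighted mean of $s_{13}$ is at least its plain mean $s/3+m_\pi^2$.
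Since $h_\rho$ is increasing and convex, Jensen's inequality completes the step.

Using $6\pi s\,\rho_{33}\ge\langle|\vec j|^2\rangle$ and $d\Phi_3=dE_1dE_3/(32\pi^3)$, we find
\begin{equation}
\rho_{33}(s)\ge\frac{K^2}{24\pi^4sF_\pi^2}\int_{m_\pi}^{(s-3m_\pi^2)/(2\sqrt s)}dE\,(E^2-m_\pi^2)^{3/2}\sqrt{1-\frac{4m_\pi^2}{s+m_\pi^2-2\sqrt sE}}\,.
\end{equation}
At the centre of the window, $K\ge2.6$ and the integral is $1.60\times10^{-3}\,\text{GeV}^4$, so $\rho_{33}\ge8.7\times10^{-4}$.
With $\Delta x=0.0253$ and $w=0.90$, Eqs.~\eqref{eq:ax} and \eqref{eq:win} give
\begin{equation}
\mathcal B_{\rm win}\ge1.7\times10^{-3}\,|A_3|^2\,,\qquad|A_3|<7.1\times10^{-3}.
\label{eq:A3}
\end{equation}

\paragraph{Isoscalar axial couplings.}
No CLFV search covers the $f_1$ mesons, so we turn to the total width.
We assume that the lepton-flavour-conserving partial widths take their Standard Model values.
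From $\tau_\tau=290.3(5)$\,fs~\cite{PDG} and the prediction $1/\Gamma_e=1632.4$\,fs for the electronic mode, $\Gamma_{\rm tot}/\Gamma_e=5.623(10)$.
The two leptonic modes contribute $1.9726$ to this ratio.
For the hadronic modes, lattice QCD gives~\cite{ETMC}
\begin{equation}
3.650(28)\,|V_{ud}|^2+3.407(22)\,|V_{us}|^2=3.632(27)\,,
\end{equation}
with $|V_{ud}|=0.9737$ and $|V_{us}|=0.2243$.
We add a 1\,\% error for the isospin breaking omitted on the lattice.
The remainder is
\begin{equation}
\Gamma_{\rm CLFV}/\Gamma_e=0.019\pm0.046<0.095\,,
\label{eq:life}
\end{equation}
where the limit is taken at $1.64$ standard deviations.
No measured branching ratio enters, so it does not matter how CLFV events would have been classified.

By Eq.~\eqref{eq:ax}, $\Gamma_{\rm CLFV}/\Gamma_e\ge4A^\dagger rA$, with $r=12\pi^2\int_0^1dx\,w\rho$.
The sum of the spin-1 and spin-0 correlators has no kinematic singularity.
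Its integral with weight $w$ can thus be moved to the circle $|s|=m^2$ and computed with the operator product expansion~\cite{BNP}.
In massless perturbation theory, the connected diagrams give $\frac32(1+\delta_P)\delta_{ab}$, with $\delta_P\simeq0.20$.
Subtracting the $\eta$ and $\eta'$ poles, we obtain in the $(0,s)$ block
\begin{equation}
r_{ab}=1.80\,\delta_{ab}-p_{ab}+\Delta_{ab}\,,\qquad
p_{ab}=\frac{12\pi^2}{m^2}\sum_{P=\eta,\eta'}w(x_P)f_P^af_P^b=\begin{pmatrix}0.657&-0.080\\-0.080&0.991\end{pmatrix}.
\end{equation}
The matrix $\Delta$ contains the power corrections (about $-0.05$ in the measured isovector channel~\cite{BNP}) and the strange-mass term ($-18m_s^2/m^2\simeq-0.05$).
It also contains the disconnected diagrams, which start at $\mathcal O(\alpha_s^2)$, and heavier spin-0 states.
We do not compute $\Delta$ in full, but assign it the theoretical error $\|\Delta\|\le0.4$.
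Then
\begin{equation}
r\ge\begin{pmatrix}0.743&0.080\\0.080&0.409\end{pmatrix},\qquad|A_0|<0.18\,,\qquad|A_s|<0.24\,.
\label{eq:A0}
\end{equation}
As a check, ideally mixed $f_1(1285)$ and $f_1(1420)$ with an $a_1$-like decay constant of 0.23\,GeV would alone give diagonal entries 0.93 and 0.58.
Finally, Eq.~\eqref{eq:W} gives $|P_a|\le(|A_a|+|W_a|)/b$, and all the WCs are bounded.

\paragraph{Conversion in nuclei.}
For a left-handed lepton on an unpolarized massless quark, the contact terms of Eq.~\eqref{eq:L} give
\begin{align}
\hat\sigma=\frac{G_F^2\hat s}{\pi}(1-z)^2\Big[&|V_q-A_q|^2+\kappa|V_q+A_q|^2+\frac\kappa2\big(|S_q|^2+|P_q|^2\big)\nonumber\\
&+4(2+\kappa)|T_q|^2\pm2(1-\kappa)\,\text{Re}\big((S_q+P_q)T_q^*\big)\Big],
\end{align}
with $z=m^2/\hat s$ and $\kappa=(2+z)/6$.
For antiquarks, $A_q$ and the last term change sign; the sign of that term is not needed.
Including the factor $(1-z)^2$, every coefficient is largest at $z=0$.
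Moreover, $\hat s\simeq2\xi M_NE_\ell$ is linear in the parton momentum fraction $\xi$.
The momentum sum rule therefore bounds the leading-order cross section per nucleon for any nuclear parton distributions:
\begin{equation}
\sigma\le\frac{2G_F^2M_NE_\ell}{\pi}\max_q\Big[\tfrac43\big(|V_q|+|A_q|\big)^2+\tfrac16\big(|S_q|^2+|P_q|^2\big)+\tfrac{28}3|T_q|^2+\tfrac43|S_q+P_q||T_q|\Big].
\label{eq:conv}
\end{equation}

\section{Results}

The bounds are collected in Table~\ref{tab:left}.
They hold, for either chirality and arbitrary phases, at every point of parameter space that respects all the quoted limits.
We do not assign them a combined confidence level.
For the eight WCs left unbounded in Ref.~\cite{FMN}, we obtain, for both leptons,
\begin{equation}
|S_{u,d}|\lesssim1.8\times10^{-3},\quad|A_{u,d}|\lesssim0.13,\quad|A_s|\lesssim0.24,\quad|P_{u,d}|\lesssim0.09,\quad|P_s|\lesssim0.16\,.
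\label{eq:main}
\end{equation}
Thirteen of the fifteen directions are constrained below $10^{-2}$.
With $r_{33}\simeq1.80-12\pi^2f_\pi^2/m^2=1.16$, Eq.~\eqref{eq:A3} also implies $\mathcal B(\tau\to\ell a_1)\lesssim4\times10^{-5}$, a mode for which we know of no direct limit.

\begin{table}[tb]
\centering\small
\renewcommand{\arraystretch}{1.25}
\begin{subtable}[t]{0.55\textwidth}
\centering
\begin{tabular}{|c|ccc|ccc|}
\hline
&\multicolumn{3}{c|}{$\ell=e$}&\multicolumn{3}{c|}{$\ell=\mu$}\\
$a$&3&0&$s$&3&0&$s$\\
\hline\hline
$V_a$&2.2&2.5&2.8&1.9&3.1&3.0\\
$T_a$&1.3&1.4&1.6&1.1&1.8&1.7\\
$S_a$&\textbf{21}&2.3&6.0&\textbf{23}&2.2&5.7\\
$W_a$&4.2&8.6&7.2&5.0&7.0&6.0\\
$A_a$&\textbf{71}&\textbf{1800}&\textbf{2400}&\textbf{71}&\textbf{1800}&\textbf{2400}\\
$P_a$&\textbf{50}&\textbf{1200}&\textbf{1600}&\textbf{50}&\textbf{1200}&\textbf{1600}\\
\hline
\end{tabular}
\caption{\label{tab:left}Upper bounds on the moduli, in units of $10^{-4}$. Bold entries were previously unbounded.}
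\end{subtable}\hfill
\begin{subtable}[t]{0.42\textwidth}
\centering
\begin{tabular}{|c|c|c|c|}
\hline
WC&Quark&$e$&$\mu$\\
\hline\hline
vector&$u,d$&2.9&2.8\\
vector&$s$&4.0&4.1\\
$C^{(1)}_{LeQu}$&$u$&3.0&2.9\\
$C_{LedQ}$&$d$&3.0&2.9\\
$C_{LedQ}$&$s$&5.0&5.2\\
$C^{(3)}_{LeQu}$&$u$&13&14\\
\hline
\end{tabular}
\caption{\label{tab:smeft}Lower bounds on $\Lambda/\sqrt{|C|}$ in the SMEFT, in TeV.}
\end{subtable}
\caption{Bounds with all the WCs varied together, for couplings at 2\,GeV.}
\end{table}

We now specialize to the SMEFT, in the notation of Ref.~\cite{HMP}.
We match at tree level and neglect quark mixing and the Yukawa-suppressed Higgs exchange.
With $v=246$\,GeV,
\begin{equation}
S_u=P_u=-\frac{v^2C^{(1)}_{LeQu}}{4\Lambda^2}\,,\quad
S_{d,s}=-P_{d,s}=\frac{v^2C_{LedQ}}{4\Lambda^2}\,,\quad
T_u=-\frac{v^2C^{(3)}_{LeQu}}{2\Lambda^2}\,,\quad T_{d,s}=0\,.
\end{equation}
The vector couplings are $V_q\pm A_q=v^2C/(2\Lambda^2)$, where $C$ is the corresponding chiral coefficient ($C_{Lu}$, $C_{Ld}$, $C^{(1)}_{LQ}\mp C^{(3)}_{LQ}$, etc.) with $Z$ exchange absorbed.

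It follows that $P_0=S_3$, $P_3=S_0$ and $P_s=-S_s$.
With only single mesons and $\pi\pi$, the direction $A_0=-bS_3$ would still be flat.
Equation~\eqref{eq:S3} closes it without using the $\omega$ window or the lifetime.
For the muon, $|A_a|\le|W_a|+b|P_a|$ gives
\begin{equation}
|A_3|\lesssim8.3\times10^{-4},\qquad|A_0|\lesssim4.1\times10^{-3},\qquad|A_s|\lesssim1.5\times10^{-3},
\end{equation}
and the values for the electron are similar.
The resulting scales are listed in Table~\ref{tab:smeft}.
Those for the vector operators are lower than the 6.5--11\,TeV of Ref.~\cite{HMP} because cancellations between quark flavours are now allowed.

The $Z$ contribution can be separated using $\mathcal B(Z\to\ell\tau)=0.53\,|v^2C_\varphi/(2\Lambda^2)|^2<6.5\times10^{-6}$~\cite{ATLAS}, where $C_\varphi$ is $C_{\varphi e}$ or $C^{(1)}_{\varphi L}+C^{(3)}_{\varphi L}$.
It shifts $V_q\pm A_q$ by at most $(1-\frac23\sin^2\theta_W)\times3.5\times10^{-3}$.
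Each vector four-fermion coupling alone then satisfies $\Lambda/\sqrt{|C|}\gtrsim2.1$\,TeV.

Inserting the SMEFT bounds in Eq.~\eqref{eq:conv}, we find that these operators give
\begin{equation}
\sigma(\ell N\to\tau X)\lesssim7\times10^{-43}\,\text{cm}^2\times E_\ell/\text{GeV}
\end{equation}
per nucleon.
All the entries of Table~\ref{tab:smeft} exceed the NA64 reach estimated in Ref.~\cite{HMP}, which is 1.1--1.7\,TeV for vector, 0.6--0.9\,TeV for scalar and 2.7\,TeV for tensor operators.
For these operators, the conclusion that tau decays are the stronger probe thus survives without universality.
Outside the SMEFT, however, Eq.~\eqref{eq:A0} still allows $\Lambda\simeq0.5$\,TeV along the light isoscalar axial direction, where conversion experiments could improve on it.

Besides measured limits and decay constants, the new numbers rest on three inputs.
\begin{itemize}
\item The form factor $F_K^3$ comes from a model. If $J^K_{33}$ were four times smaller, the lowest entry of Table~\ref{tab:smeft} would fall from 2.8 to 2.1\,TeV. More refined form factors~\cite{FF} can be inserted directly in Eq.~\eqref{eq:S3}.
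\item The bound on $A_3$ scales as $\varepsilon^{-1/2}$, and only the experiment can determine $\varepsilon$.
\item The bounds on $A_{0,s}$ rely on the error assigned to $\Delta$ and on standard flavour-conserving widths.
\end{itemize}
In addition, isospin breaking and QED mix the channels at the per-cent level.
If $A_{0,s}$ are near their limits, the tighter entries of Table~\ref{tab:left} refer to combinations with a correspondingly small admixture of $A_{0,s}$ and $P_{0,s}$.
This does not affect the bounds on $A_q$ and $P_q$ in Eq.~\eqref{eq:main} or the SMEFT results.

High-mass $pp\to\ell\tau$ tails also constrain these operators without flat directions~\cite{AFS}.
For valence quarks they are more restrictive than our new bounds, provided that the mediators weigh several TeV.
Table~\ref{tab:left} requires only that the mediators be much heavier than the tau.

\section{Summary}

We derived simultaneous bounds on the 60 complex WCs that couple a $\tau$--$e$ or $\tau$--$\mu$ current to flavour-diagonal light-quark bilinears.
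For these operators, this removes the universality assumption and the priors of Ref.~\cite{HMP} and all the flat directions of Ref.~\cite{FMN}.
The isovector scalar and axial directions are closed at $2\times10^{-3}$ and $7\times10^{-3}$.
The two isoscalar axial directions are closed only at about $0.2$ in general, and at $4\times10^{-3}$ or better in the SMEFT.
By Eq.~\eqref{eq:ax}, a Belle II limit of $10^{-7}$ on $\tau\to\ell f_1(1285)$ would reach $|A_0|\simeq4\times10^{-4}$, improving the weakest SMEFT direction by an order of magnitude.

\end{document}
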